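# Chaos Without Truncation in Vibrating Quantum Billiards on Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

Vibrating quantum billiards couple a confined quantum particle to a classical wall and are a basic model of semiquantum chaos. Porter and Liboff derived a necessary condition for chaos in finite Galërkin truncations of these systems and observed chaos numerically. We prove that chaos occurs in the full Schrödinger equation, with no truncation and for all time. For every wall mass, we construct an open set of metrics and wall potentials, including real-analytic ones, for which the one degree-of-vibration billiard has an ergodic invariant probability measure of positive Kolmogorov–Sinai entropy. This holds in every symmetry sector, and the wavefunction can be kept as close as desired to a single eigenstate. The obstacle is that an irregularly moving wall drives infinitely many undamped modes. We overcome it by using part of the freedom in the wall's itinerary to damp each of these modes in turn.

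### MSC NOS 35Q41, 37B40, 81Q50

## 1 Introduction

A quantum particle enclosed by a movable classical wall is one of the simplest coupled quantum-classical systems. It has been proposed as a model for quantum dots, quantum wires and Fermi accelerators [1]. Its interest for dynamics is that the coupling may produce true sensitive dependence without passage to a semiclassical limit.

Blümel and Esser [2] observed chaos in a two-level model of a vibrating box, and Liboff and Porter [3] did so for the radially vibrating sphere. Porter and Liboff [1] then treated separable Riemannian billiards with one *degree-of-vibration (dov)*. Their main theorem says that a $k$-term superposition can be chaotic only if two of its terms share all their fixed-boundary (*fb*) quantum numbers. Their evidence that chaos does occur is numerical and concerns two-term truncations. Larger truncations are studied in [4].

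Even a proof of chaos in every truncation would not settle the matter for the Schrödinger equation. An irregular wall drives every mode of a symmetry sector, and over infinite time these modes may absorb the energy that sustains its motion. The untruncated equation has been studied for *prescribed* wall motions, for which there are existence and control theories [5, 6, 7]. For other Hamiltonian partial differential equations, Giuliani, Guardia, Martin and Pasquali [8] found horseshoes in resonant normal forms, which true solutions follow for long finite times. We know of no published proof of sustained chaos in an untruncated vibrating billiard.

In the present work, we give such a proof for an open set of one *dov* billiards of the type considered in [1]. The metrics and potentials are specially constructed, and we do not claim chaos for every billiard.

Several ingredients are borrowed. Long transit times near a separatrix are a classical source of symbolic dynamics [9]. The steering of finitely many slow variables by an itinerary appears in [10, 11]. The change of variables in Section 2.2 is standard [5, 6], the estimate of Appendix II is in the spirit of [12], and our schedule of corrections is a Toeplitz sequence [13]. The new element is a mechanism that steers infinitely many modes while using a bounded amount of time per free symbol.

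## 2 Untruncated Billiards with One Degree-of-Vibration

We use units in which $\hbar=2m_0=1$, where $m_0$ is the mass of the particle. Let $(Y,g_Y)$ be a compact Riemannian manifold, possibly with boundary. Let $L$ be smooth on $(0,\infty)$, with $L'>0$ and $L(0+)=0$. The Helmholtz operator separates on
$$X=(0,\infty)\times Y,\qquad g=\pi^2L'(x_1)^2\,dx_1^2+g_Y .$$
The billiard is $\{x_1<a\}$, with Dirichlet conditions. As in [1], the total energy is $P^2/2M+V(a)$ plus the kinetic energy of the particle, where $M$ is the mass of the wall and $P=Ma_t$.

Fix the *fb* quantum numbers, that is, a normalized eigenfunction on $Y$, and measure energy from its eigenvalue. Let $r=\pi L(x_1)$ be arc length. The products of this eigenfunction with functions $\psi(r,t)$ form an invariant sector, which is the exact form of the selection rule in [1]. In this sector,
$$i\psi_t=-\psi_{rr},\qquad \psi(0,t)=\psi(\pi L(a),t)=0,\qquad Ma_{tt}=-V'(a)+\pi L'(a)\,|\psi_r(\pi L(a),t)|^2. \tag{1}$$
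The last term is the pressure of the particle on the wall. The phase space consists of triples $(a,a_t,\psi)$ with $\|\psi\|_{L^2}=1$ and $\psi(L(a)\,\cdot)\in H^2\cap H^1_0(0,\pi)$. We write $A_j$ for the amplitudes of $\psi$ in the orthonormal eigenfunctions of $(0,\pi L(a))$.

### 2.1 Existence of Chaos

Fix $\rho_1,\rho_2,\rho_3>0$ with $\rho_1^2+\rho_2^2+\rho_3^2=1$. Put $\rho_j=0$ for $j\ge4$, and $E=\sum j^2\rho_j^2$. We describe $(L,V)$ by smooth functions $\lambda,W$ of a coordinate $q\in\mathbb R$, where $\lambda'>0$ and $e^\lambda$ is integrable at $-\infty$:
$$a=\int_{-\infty}^q e^{\lambda},\qquad L(a)=e^{\lambda(q)},\qquad V(a)=e^{-2\lambda(q)}\,(W(q)-E). \tag{2}$$
If $\lambda$ and $W$ are real-analytic, then so are $L$ and $V$.

**Theorem 1.** *Let $M>0$ and $\varepsilon_0>0$. There is a set of pairs $(\lambda,W)$, open in the Whitney $C^{10}$ topology and containing real-analytic pairs, for each of which (1) has a closed forward-invariant set $Z$ of global solutions with the following properties.*

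*(a) There is a constant $C_*$ such that, for every sequence $(s_i)\in\{1,2\}^{\mathbb N}$, the set $Z$ contains a solution whose $(2i-1)$th local maximum of $q$ lies within distance $1$ of $30s_i+15$ and occurs before time $C_*i$, for all $i$.*

*(b) The set $Z$ carries an ergodic invariant Borel probability measure of positive Kolmogorov–Sinai entropy.*

*(c) On $Z$ one has $|L(a)-1|\le\varepsilon_0$ and $\sum_j j^4(|A_j|-\rho_j)^2\le\varepsilon_0^2$. The triple $(L(a),a_t,\psi(L(a)\,\cdot))$ stays in a compact subset of $\mathbb R^2\times H^2$.*

Stated informally, the wall can follow any sequence of coin tosses forever and at a positive rate, while the wavefunction stays near a three-term superposition. Since (1) does not involve the eigenfunction on $Y$, the same billiard is chaotic in every sector. Taking $\rho_2$ and $\rho_3$ small places the chaotic set near a single eigenstate, although the one-term truncation is integrable.

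The theorem covers longitudinally vibrating boxes and cylinders. It also covers the radially vibrating ball in $\mathbb R^3$ with radial coordinate $x_1$, since $r$ times a spherically symmetric wavefunction satisfies (1) after normalization.

### 2.2 Differential Equations on a Fixed Interval

Let $d\tau=dt/L^2$. Dots denote $d/d\tau$, and $v=\dot q$. Write
$$\psi=L^{-1/2}e^{i\dot\lambda y^2/4}\varphi(y,\tau),\qquad y=\frac rL,\qquad \varphi=\sum_{j\ge1}c_j(-1)^j\sqrt{2/\pi}\,\sin jy .$$
Substitution in (1) gives
$$\dot q=v,\qquad M\dot v=-W'+2\lambda'\left(\tfrac12Mv^2+W-E+F\right),\qquad i\dot c=(D+\kappa B)c, \tag{3}$$
where
$$F=\Big|\sum_j jc_j\Big|^2,\qquad \kappa=\tfrac14(\ddot\lambda-\dot\lambda^2)=\tfrac14\left(\lambda''v^2+\lambda'\dot v-\lambda'^2v^2\right). \tag{4}$$
Here $D=\mathrm{diag}(j^2)$, and $B$ is the matrix of multiplication by $y^2$:
$$0<B_{jj}<\pi^2,\qquad B_{jl}=\frac{8jl}{(j^2-l^2)^2}\le2\quad(j\ne l).$$

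Let $h^k$ be the sequence space with norm $(\sum j^{2k}|c_j|^2)^{1/2}$. Then $h^1$ and $h^2$ correspond to $H^1_0$ and $H^2\cap H^1_0$, and $B$ is bounded on both. The function $F$ is smooth on $h^2$. Thus (3) is a semilinear equation on $\mathbb R^2\times h^2$ with a smooth nonlinearity. Its solutions are unique, exist as long as they remain bounded, and depend smoothly on initial data and parameters. They conserve $\sum|c_j|^2=1$ and the energy
$$H=L^{-2}\Big(\tfrac12Mv^2+W-E+\int_0^\pi|\varphi_y+\tfrac i2\dot\lambda y\varphi|^2dy\Big). \tag{5}$$

## 3 Construction of the Metric and the Potential

Fix
$$m=8,\qquad \sigma=2m+\tfrac74 .$$
We choose a large constant $K$, then a small $\varepsilon$, and finally small numbers $\delta_n$. Constants $C$, including those in $O(\cdot)$, may depend on $M,\rho,K$. They do not depend on $\varepsilon$, on indices, or on the solution. We write $C(n,\varepsilon)$ when dependence on $n$ and $\varepsilon$ is allowed.

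The reference potential $W_0$ is smooth, even and $30$-periodic. Its $n$th *well* is centered at $q_n=30n$. We require:

- $W_0=-M/2$ for $|q|\le12$;
- $W_0=-\frac M2(q-15)^2$ for $|q-15|\le\frac12$;
- $-M/2\le W_0<0$ for $|q|<15$.

Let $\chi\ge0$ be smooth, even and supported in $(-2\pi,2\pi)$, with $\sum_k\chi(x+2\pi k)=1$. Then
$$\int\chi(x)e^{ikx}dx=2\pi\delta_{k0}\qquad(k\in\mathbb Z). \tag{6}$$

The *controlled modes* are $\mathcal C=\{2,4,5,6,\dots\}$. For $n\in\mathcal C$, let $l_n=1$ if $n$ is even and $l_n=2$ if $n$ is odd. The frequency $\omega_n=n^2-l_n^2$ is then **odd**. Define
$$f_n(x)=\chi(x)\big[\alpha_n(2+\cos8x)+\beta_n\cos\omega_nx\big],\qquad \alpha_n=Kn^{3-\sigma},\qquad \beta_n=\frac{\omega_n\,n^{-\sigma}}{2\pi n\,l_n\,\rho_{l_n}},$$
omitting the last term for $n=1,3$. For large $K$ we have $f_n\ge0$. For $q\ge0$, put
$$\lambda_0(q)=\varepsilon\sum_{n\ge1}\int_0^qf_n(x-q_n)\,dx .$$
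Extend $\lambda_0$ to a smooth nondecreasing function that equals $q$ for $q\le-2$. With $\eta_n=\varepsilon n^{3-\sigma}$, we have
$$|\lambda_0^{(k+1)}(q)|\le C\eta_n\,n^{2k}\qquad(|q-q_n|\le15,\ \ 0\le k\le m+2). \tag{7}$$

Call $(\lambda,W)$ *admissible* if $\lambda'>0$, $|\lambda-\lambda_0|<1$, and its $C^{10}$ distance from $(\lambda_0,W_0)$ on $[q_n-30,q_n+30]$ is less than $\delta_n$ for every $n\ge1$. These conditions are Whitney-open. They hold for $W=W_0$ and $\lambda=\lambda_0-\int_q^\infty w$, where $w>0$ is suitably small. By Whitney's theorem that analytic functions are dense in this topology [14], some admissible pairs are analytic. We prove Theorem 1 for all admissible pairs.

The two terms in $f_n$ have different purposes. The first couples the wall to modes $1$ and $3$, whose beat frequency is $8$. It will permit the wall to cross well $n$ at times spaced by $\pi/4$. The second adds a small kick to mode $n$. Because $\omega_n$ is odd, eight consecutive crossing times give eight equally spaced directions for this kick.

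## 4 Passage Through One Well

### 4.1 Timing of the Wall

Let $e=\frac12Mv^2+W_0(q)$. An *$n$-arc* is a $C^1$ curve $(q,v,c)$, parametrized by $e\in[-\eta_n^2,\eta_n^2]$, on which the wall is moving away from $q_n$ and
$$9\le|q-q_n|\le11,\qquad |dq/de|+\|dc/de\|_{h^2}\le1/\eta_n .$$
The arc is *balanced* if, along it, $\|c\|_{h^2}\le10$ and each of $|c_1|-\rho_1$, $|c_3|-\rho_3$ and $\sum j^2|c_j|^2-E$ is at most $\sqrt\varepsilon$ in absolute value.

**Lemma 1.** *Let $\Gamma$ be a balanced $n_0$-arc at time $\tau_0$. Let $n\ge1$ be either $n_0$ or the neighboring well toward which the wall is moving. Put $\eta=\eta_n$ and $\Omega=n^2$. There are a vector $z\in h^2$, times $\theta_k=\theta_0+k\pi/4$ with $1\le\theta_k-\tau_0\le C\log(1/\eta)$, and compact subarcs $\Gamma_k$, for $k=0,\dots,7$, with the following properties. Here $\tau_1=\theta_k+10$.*

*(i) The flow from $\tau_0$ to $\tau_1$ maps $\Gamma_k$ onto an $n$-arc.*

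*(ii) On every $\Gamma_k$, $\|e^{iD\tau_0}c-z\|_{h^2}\le\eta^2$.*

*(iii) Along each solution from $\Gamma_k$, $|v|\le2$. The wall moves monotonically if $n\ne n_0$. If $n=n_0$, it turns once, within distance $1$ of the top of the barrier. It crosses $q_n$ at a time $\theta$ with $|\theta-\theta_k|\le1/(50\Omega)$. For $|\tau-\theta|\le7$ we have $\pm v=1+O(\eta)$, where $\pm$ is the direction of crossing. At all other times the wall is outside the support of $\lambda_0'$.*

*Proof.* We first use the reference pair $(\lambda_0,W_0)$. Note that $\eta_{n_0}$ and $\eta$ are comparable. Take the half of $\Gamma$ with $e>0$ if $n\ne n_0$, and the half with $e<0$ otherwise.

Let $\Theta(e)$ be the time at which the uncoupled motion $M\ddot q=-W_0'$ would reach $q_n$. Integrating across the quadratic top gives
$$\Theta(e)=\tau_0-\log|e|+T_*(e)-|q-q_{n_0}|/|v|,$$
where $T_*$ is smooth up to $e=0$. Hence $\Theta'=-1/e+O(1/\eta)$. Restrict to the subarc on which
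$$0\le\Theta-\tau_0-5\log(1/\eta)\le10 .$$
There $|e|$ is comparable to $\eta^5$, and $\Theta$ is a $C^1$ parameter with $|de/d\Theta|\le C\eta^5$ and $\|dc/d\Theta\|_{h^2}\le C\eta^4$. Let $z$ be the value of $e^{iD\tau_0}c$ at one of its points. This gives (ii).

Put $u=e^{iD\tau}c$. The motion is uncoupled, and $u$ is constant, until the wall enters the support of $\lambda_0'$ in well $n$. During the crossing, (3) and (7) give $\dot v=O(\eta)$ and $\dot u=O(\eta\Omega)$. The derivatives of these right-hand sides with respect to $(q,v,u)$ are $O(\eta\Omega^2)$. Gronwall's inequality therefore gives, for $|\tau-\Theta|\le11$,
$$\pm(q-q_n)=\tau-\Theta+O(\eta\Omega^2),\qquad \pm v=1+O(\eta\Omega^2),\qquad u=z+O(\eta\Omega^2), \tag{8}$$
and these estimates may be differentiated once in $\Theta$ at fixed $\tau$. Without differentiation, $\pm v=1+O(\eta)$.

By (3), $\dot e=2\lambda_0'v(e-E+F)$. The value of $e$ after the crossing is thus
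$$e_+(\Theta)=\pm2\varepsilon\int f_n(\tau-\Theta)\Big(\Big|\sum_j jz_je^{-ij^2\tau}\Big|^2-E\Big)d\tau+O(\eta^2\Omega^4),$$
with the error measured in $C^1$.

Let $F_p=\sum_{j^2-l^2=p}jl\,z_j\bar z_l$. Then $|F_p|\le(\sum j|z_j|)^2\le200$, and $F_8=3z_3\bar z_1$. By (6),
$$e_+=\pm4\pi K\eta\Big[G(\Theta)+\frac{\beta_n}{\alpha_n}\,\mathrm{Re}\big(F_{\omega_n}e^{-i\omega_n\Theta}\big)+O(\eta\Omega^4)\Big],$$
where
$$G(\Theta)=2(F_0-E)+3\,\mathrm{Re}\big(z_3\bar z_1e^{-8i\Theta}\big).$$
The middle term in the bracket is at most $C_\rho/(K\Omega)$ in absolute value, and its derivative is at most $C_\rho/K$, where $C_\rho$ depends only on $\rho$. The last term is $O(\varepsilon/\Omega)$, because $\sigma\ge13$.

The function $G$ has period $\pi/4$. Since $\Gamma$ is balanced, $G$ has a zero $\theta_0$ with $1\le\theta_0-\tau_0-5\log(1/\eta)\le2$, and $|G'|\ge23\rho_1\rho_3$ within distance $1/100$ of each $\theta_k$. Choose $K$ large and then $\varepsilon$ small. On each window $|\Theta-\theta_k|\le1/(100\Omega)$ we obtain $|e_+'|\ge10\eta$. At the two ends of the window, $e_+$ has opposite signs and modulus at least $\eta/(10\Omega)\ge2\eta^2$.

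By (8), $|dq/d\Theta|+\|dc/d\Theta\|_{h^2}\le2$ at time $\tau_1$. Taking $\Gamma_k$ to be the part of the window on which $|e_+|\le\eta^2$ proves (i). Statement (iii) also follows from (8).

All of these conclusions hold with margins that depend only on $n$ and $\varepsilon$. For an admissible pair, Gronwall's inequality shows that the solutions on $[\tau_0,\tau_1]$ and their $\Theta$-derivatives differ from the reference ones by at most $C(n,\varepsilon)\delta_n$. The conclusions therefore persist when $\delta_n$ is small. ∎

### 4.2 Response of the Amplitudes

For a function on an interval and $\Omega\ge1$, write
$$\|f\|_{(\Omega)}=\sum_{k=0}^m\Omega^{-k}\int|f^{(k)}|,\qquad [f]_k=\max_{i\le k}\,\Omega^{-i}\sup|f^{(i)}| .$$
Fix a smooth cutoff $\zeta$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$.

**The initial arc.** At $\tau=-3$, take $c=e^{-iD\tau}\rho$, $q=q_1-7$, $v<0$ and $|e|\le2\eta_1^2$. Solve (3) with $\kappa$ replaced by $(1-\zeta(\tau+2))\kappa$. This coefficient vanishes for $\tau\le-3$, and the equations are the true ones for $\tau\ge-2$.

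For the reference pair, $c(0)=\rho$ and $q(0)\approx q_1-10$. Hence, for small $\delta_1$, a subfamily forms a $1$-arc $\Gamma^*$ at $\tau=0$, and $H=O(\varepsilon^2)$ on it. From now on we consider only solutions that start on $\Gamma^*$.

These solutions are $C^\infty$ in $\tau$ with values in $\mathbb R^2\times h^2$. This is clear for $\tau<-3$, where only three modes are present. The state at time $\tau+\vartheta$ is obtained from the state at time $\tau_*+\vartheta<-3$ by solving over a fixed time interval, with the cutoff translated by $\vartheta$. It therefore depends smoothly on $\vartheta$.

**Free amplitudes.** While $\kappa\ne0$, the sequence $c_j$ generally has a tail of order $j^{-3}$. We remove it by switching off the coupling. Given a solution and a time $\tau_0$, let $\tilde c$ agree with $c$ up to time $\tau_0-1$ and then solve the linear equation with coefficient $\kappa(\tau)\zeta(\tau-\tau_0)$. It is smooth by the argument just given. Define
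$$b(\tau_0)=e^{iD\tau_0}\tilde c(\tau_0).$$
A solution that lies on an $n$-arc at time $\tau_0$ is *good* at that time if $b=b(\tau_0)$ and $\kappa$ satisfy
$$\|\kappa\|_{(1)}\le\eta_n^2\ \text{ on }[\tau_0-2,\tau_0],\qquad \Delta_j:=\big||b_j|-\rho_j\big|\le2\varepsilon j^{-\sigma}\quad(j\in\mathcal C). \tag{9}$$
In that case $|b_j|\le Cj^{-\sigma}$ for all $j$, and Duhamel's formula gives
$$\|b-e^{iD\tau_0}c(\tau_0)\|_{h^2}\le C\eta_n^2 . \tag{10}$$

On an $n$-arc, $L=1+O(\varepsilon)$ and $\dot\lambda=O(\delta_n)$. Conservation of (5) then gives $\sum j^2|c_j|^2=E+O(\varepsilon^2)$. Together with $\sum|c_j|^2=1$, (9) and (10), this yields
$$|c_j|=\rho_j+O(\varepsilon)\qquad(j=1,2,3). \tag{11}$$
Thus *an arc of good solutions is balanced*.

**Lemma 2.** *In the setting of Lemma 1, suppose that a solution from $\Gamma_k$ is good at $\tau_0$. Then the first condition in (9) holds at $\tau_1$. Moreover, $b=b(\tau_0)$ and $b^+=b(\tau_1)$ satisfy*
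$$\big||b_j^+|-|b_j|\big|\le C\varepsilon^{3/2}n^{-2}j^{-\sigma-5/4}\qquad(j\in\mathcal C,\ j\ne n), \tag{12}$$
$$b_n^+=b_n\mp\varepsilon n^{-\sigma}e^{i\omega_n\theta}\,\frac{b_{l_n}}{\rho_{l_n}}+O(\varepsilon^{3/2}n^{-\sigma})\qquad(\text{if }n\in\mathcal C). \tag{13}$$
*Throughout $[\tau_0,\tau_1]$,*
$$|c_j|\le Cj^{-3},\qquad \|e^{iD\tau}c-b\|_{h^2}\le C\varepsilon . \tag{14}$$

*Proof.* We use Lemmas 3 and 4, which are proved in the appendices, and their constant $c_0$.

*Step 1: the coefficient $\kappa$.* Let $T\le C\log(1/\eta)$ be the length of $I=[\tau_0-2,\tau_1]$, and let $\kappa_0(\tau)=\pm\frac\varepsilon4f_n'(\tau-\theta)$. By (7), $\|\kappa_0\|_{(\Omega)}\le C\eta\Omega$. We claim that
$$\|\kappa-\kappa_0\|_{(\Omega)}\le C\eta^2\Omega^3T\quad\text{on }I. \tag{15}$$

Since $\sigma>2m+\frac32$, the vector $b$ is bounded in $h^{2m+1}$. At $\tau_0$ we have $\tilde c^{(k)}=(-iD)^k\tilde c$. Lemma 4, applied backward to $\tilde c$, bounds the quantity $N(\tau_0-2)$ of that lemma by $C$, and $\tilde c=c$ near that time.

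Suppose that $\|\kappa\|_{(\Omega)}\le c_0$ on $[\tau_0-2,\tau']$ for some $\tau'\in[\tau_0,\tau_1]$. Lemma 4 gives $\|F\|_{(\Omega)}\le CT$ on this interval, and hence $[F]_{m-1}\le C\Omega T$. We estimate three parts of the interval.

On $[\tau_0-2,\tau_0]$, (9) gives $\|\kappa\|_{(\Omega)}\le C\eta^2$.

At later times with $|\tau-\theta|\ge7$, the derivatives of $\lambda$ of orders $1$ through $m+2$ are $O(\delta_n)$ at the position of the wall. Repeated differentiation of the wall equation bounds $[q]_m$, $[v]_m$ and $\|\dot v\|_{(\Omega)}$ by $C(n,\varepsilon)$. By (4), this part contributes at most $C(n,\varepsilon)\delta_n\le\eta^2$ to $\|\kappa\|_{(1)}$.

For $|\tau-\theta|\le7$, write $\pm(q-q_n)=\tau-\theta+\xi$. By Lemma 1, $\xi$ and $\dot\xi$ are $O(\eta)$. The terms involving $\lambda-\lambda_0$ and $W-W_0$ are again at most $C(n,\varepsilon)\delta_n$, and we absorb them in the bounds below.

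Here $W_0$ is constant. As long as $[\dot\xi]_k\le1$, the chain rule and (7) give $[\lambda_0'(q)]_k\le C\eta$. For $k\le m-1$, the wall equation then gives $[\dot v]_k\le C\eta\Omega T$. Since $\eta\Omega T$ is small, induction on $k$ yields
$$[\xi]_m+[\dot\xi]_m\le C\eta\Omega T,\qquad \|\dot v\|_{(\Omega)}\le C\eta T .$$
Furthermore,
$$\lambda_0''(q)-4\kappa_0=\pm\varepsilon\,\xi\int_0^1f_n''(\tau-\theta+\vartheta\xi)\,d\vartheta ,$$
so $[\lambda_0''(q)-4\kappa_0]_m\le C\eta^2\Omega^3T$. The remaining terms of $4(\kappa-\kappa_0)$ are $\lambda_0''(v^2-1)$, $\lambda_0'\dot v$ and $-\lambda_0'^2v^2$. Each has norm $\|\cdot\|_{(\Omega)}$ at most $C\eta^2\Omega^2T$.

Thus (15) holds up to $\tau'$, and so $\|\kappa\|_{(\Omega)}\le C\eta\Omega<c_0/2$ there. By continuity in $\tau'$, (15) holds on all of $I$. The estimate for $|\tau-\theta|\ge7$ gives the first condition in (9) at $\tau_1$. Since $\int_I|\kappa|\le C\varepsilon$, and $B$ is bounded both on $h^2$ and in the norm $\sup j^3|c_j|$ (see (18)), we also obtain (14).

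*Step 2: reduction to scattering matrices.* Put
$$\kappa^-=\kappa\,(1-\zeta(\tau-\tau_0+1))\,\zeta(\tau-\tau_0),\qquad \kappa^+=\kappa\,(1-\zeta(\tau-\tau_0+1))\,\zeta(\tau-\tau_1).$$
These functions have compact support and agree for $\tau\le\tau_0-1$. After that time, they are the coefficients that define $b$ and $b^+$. In the notation of Appendix I,
$$b^+=S[\kappa^+]\,S[\kappa^-]^{-1}b .$$

We have $\Omega^m\eta^2\Omega^3T=\varepsilon^2n^{-15/2}T$. Lemma 3, (9) and (15) therefore give
$$S[\kappa^-]^{-1}=1+R',\qquad S[\kappa^+]=1+Q+R,\qquad |R'_{jl}|,\ |R_{jl}|\le\gamma\,p_{jl},$$
where $\gamma=C\varepsilon^{3/2}n^{-2}$ and $Q_{jl}=-iB_{jl}\,\hat\kappa_0(j^2-l^2)$.

For a unitary matrix $U$,
$$\big||(Ub)_j|-|b_j|\big|\le|b_j|\sum_{l\ne j}|U_{jl}|^2+\sum_{l\ne j}|U_{jl}b_l| . \tag{16}$$
By (17) in Appendix I, the contributions of $R$ and $R'$ to (16) are at most $C\gamma j^{-\sigma-5/4}$. Also $|(R'b)_j|\le C\gamma j^{-\sigma}$. Hence the intermediate vector $b'=(1+R')b$ satisfies $|b'_l|\le C\varepsilon l^{-\sigma}$ for $l\ge4$. It remains to examine $Q$.

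*Step 3: resonances.* By (6), $Q_{jl}=0$ unless $|j^2-l^2|$ equals $8$ or $\omega_n$. The value $8$ occurs only for $\{j,l\}=\{1,3\}$, and so does not affect the rows $j\in\mathcal C$. This finishes the proof for $n=1,3$.

For $n\in\mathcal C$, direct computation gives
$$Q_{n\,l_n}=\mp\frac{\varepsilon\pi}4\,\omega_n\beta_nB_{n\,l_n}e^{i\omega_n\theta}=\mp\frac{\varepsilon n^{-\sigma}}{\rho_{l_n}}\,e^{i\omega_n\theta},$$
which is the main term in (13). A row $j\in\mathcal C$ has at most two nonzero entries. Each is $O(\varepsilon n^{3-\sigma})$, and they occur only if $j\le\omega_n<n^2$. The squares of these entries therefore contribute at most $C\varepsilon^2n^{-2}j^{-\sigma-5/4}$ to (16).

Consider a nonzero entry with $j\in\mathcal C$ and $(j,l)\ne(n,l_n)$. For $n=2$ there is none. For $n\ge4$ we must have $l\ge4$. Otherwise $j\ge4$ and $0<|j^2-n^2|=|l^2-l_n^2|\le8$, which is impossible. There are two cases.

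- If $l\ge j/2$, then $|Q_{jl}b'_l|\le C\varepsilon^2n^{3-\sigma}j^{-\sigma}$, with $j<n^2$.
- If $l<j/2$, then $n<j<2n$ and $l^2\ge j^2-n^2\ge2n$. Hence $|Q_{jl}b'_l|\le C\varepsilon^2n^{3-3\sigma/2}$.

In both cases $|Q_{jl}b'_l|\le C\varepsilon^2n^{-2}j^{-\sigma-5/4}$. This proves (12). It also proves (13), since the $(n,n)$ entries of both unitary factors are $1+O(\gamma)$. ∎

The solutions on $\Gamma^*$ are good at $\tau=0$. Indeed, the wall is outside the support of $\lambda_0'$ during $[-3,0]$, so the argument of Step 1 gives $\|\kappa\|_{(1)}\le C(1,\varepsilon)\delta_1$ there. Lemma 3 then gives $|b_j(0)-\rho_j|\le\varepsilon j^{-\sigma}$ when $\delta_1$ is small.

## 5 Steering Infinitely Many Modes

### 5.1 The Itinerary

In an *excursion of depth $d$*, the wall crosses wells $1,\dots,d$ to the right, turns, crosses wells $d,\dots,1$ to the left, and turns near $q=15$. Let $2^{\nu(i)}$ be the largest power of $2$ that divides $i$, and put
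$$d_i=2+\lceil2^{4\nu(i)/5}\rceil\ge3 .$$
Given $(s_i)\in\{1,2\}^{\mathbb N}$, we prescribe excursions of depths $s_1,d_1,s_2,d_2,\dots$.

If $2^k$ is the least power of $2$ with $2^k\ge j^{5/4}$, then $d_i\ge j$ whenever $2^k$ divides $i$. Consequently, at most $Cj^{5/4}$ excursions take place before the first crossing of well $j$, or between two consecutive crossings.

We follow this itinerary one well at a time, starting from $\Gamma^*$. The induction hypothesis is that the current arc consists of good solutions, and that
$$\Delta_j\le\tfrac74\varepsilon j^{-\sigma}\qquad(j\in\mathcal C)$$
held initially and immediately after each earlier crossing of well $j$. The arc is then balanced, so Lemmas 1 and 2 apply. If the next well is $1$ or $3$, we choose any $k$.

Suppose that the next well is $n\in\mathcal C$. By Lemma 1(ii) and (10), we may replace $b$ by $z$ on the right-hand side of (13). By (11), the kick has modulus $\mu=\varepsilon n^{-\sigma}(1+O(\varepsilon))$.

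Since $\omega_n$ is odd, the numbers $e^{i\omega_n\theta_k}$ are eight equally spaced points of the unit circle. Moreover, $\omega_n|\theta-\theta_k|\le1/50$. We can therefore choose $k$ so that, on all of $\Gamma_k$, the kick lies within the angle $\pi/8+1/50$ of any specified direction. The cosine of this angle exceeds $7/8$. We aim the kick along $-z_n$ if $|z_n|\ge\rho_n$, and along $z_n$ otherwise. (If $z_n=0$, any $k$ will do.)

A kick $w$ aimed along $-z_n$ satisfies
$$|z_n+w|^2\le|z_n|^2-\tfrac74\mu|z_n|+\mu^2\le\max\big(|z_n|-\tfrac\mu2,\ \mu\big)^2 .$$
For $n=2$, where $|z_2|\gg\mu$, either aim moves the modulus in the direction of $\rho_2$ by an amount between $\mu/2$ and $\mu$. In every case, the new deviation obeys
$$\Delta_n^+\le\max\big(\Delta_n-\tfrac\mu2,\ \mu\big)+C\varepsilon^{3/2}n^{-\sigma}\le\tfrac74\varepsilon n^{-\sigma}.$$

Now consider a mode $j\in\mathcal C$ other than $n$. The sum of $n^{-2}$ over the crossings in one excursion is less than $4$. By (12), the total increase of $\Delta_j$ since the last crossing of well $j$, or since the start, is at most
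$$Cj^{5/4}\cdot\varepsilon^{3/2}j^{-\sigma-5/4}\le\tfrac14\varepsilon j^{-\sigma}.$$
Hence (9) holds on the new arc, and the induction continues.

The chosen subarcs pull back to a nested sequence of nonempty compact subarcs of $\Gamma^*$. Any point of their intersection gives a global solution with the prescribed itinerary.

By Lemma 1, an excursion of depth $d$ lasts at most $Cd\log(d/\varepsilon)$. At most $N2^{-k}$ indices $i\le N$ have $\nu(i)=k$. The first $2N$ excursions therefore last at most
$$CN\sum_{k\ge0}2^{-k/5}\big(k+\log(1/\varepsilon)\big),$$
which is linear in $N$. Since $L=1+O(\varepsilon)$, the times $t$ and $\tau$ are comparable. This proves (a).

### 5.2 Entropy

Let $Z$ be the closure in $\mathbb R^2\times h^2$ of the union of the forward orbits just constructed. On $Z$ we have $q\ge14$, $|v|\le2$ and $|c_j|\le Cj^{-3}$. Thus $Z\cap\{q\le R\}$ is compact for every $R$. By continuous dependence, $Z$ is forward invariant and its solutions are global.

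The amplitudes $A_j$ are, up to sign, the coefficients of $e^{i\dot\lambda y^2/4}\varphi$, and $\dot\lambda=O(\varepsilon)$. Statement (c) therefore follows from (9), (11) and (14) when $\varepsilon$ is small.

Add one point at $q=\infty$. This makes $Z$ a compact metrizable space. Because the speed is bounded, the semiflow extends continuously, with $\infty$ as a fixed point. The function $\min(q,120)$ is continuous on this space.

Along each constructed solution, this function moves monotonically from near $15$ to a maximum and back. The maximum is near $45$, near $75$, or at least $104$, according as the depth is $1$, $2$, or at least $3$. If the values of this function along two such solutions differ by less than $1$ during their first $2N$ excursions, the solutions have the same symbols $s_1,\dots,s_N$.

We thus have $2^N$ orbits that are separated by a fixed distance within a time proportional to $N$. The time-one map consequently has positive topological entropy.

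By the variational principle [15], the topological entropy of a continuous map of a compact metric space is the supremum of the entropies of its invariant probability measures. Choose such a measure with positive entropy, average it over $0\le t\le1$, and take an ergodic component of positive entropy. This component is not the point mass at $\infty$, so by ergodicity it gives that point no mass. This proves (b) and completes the proof of Theorem 1.

## 6 Phenomenology

The chaos in Theorem 1 is produced by the coupling. The wall alone has one degree of freedom, and for a prescribed wall motion the particle evolves unitarily. Together, they form a loop: the relative phase of modes $1$ and $3$ sets the energy that the wall receives, and that energy sets the delay at the next barrier, and hence the next phase.

The infinitely many remaining modes can be handled because of one inequality between exponents. An excursion changes $|b_j|$ by about $j^{-5/4}$ times its permitted size, so mode $j$ needs a correction only once in about $j^{5/4}$ excursions. Each crossing of well $j$ takes a time of order $\log j$, and $\sum j^{-5/4}\log j$ converges. All of the corrections together therefore add only a bounded time per free symbol.

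The construction has limits. In arc length, our billiard is a flat cylinder whose wall has the position-dependent mass $M/(\pi L')^2$, and the proof needs this mass to become large in the distant wells. The coordinate $a$ is unbounded on $Z$, although the physical length $\pi L(a)$ stays in a short interval. The theorem does not cover $L(a)=a$ with a harmonic potential, and it says nothing about typical initial conditions.

## 7 Conclusions

The theorem of Porter and Liboff identifies the truncations of a one *dov* billiard in which chaos is possible. We proved that chaos actually occurs, in each sector singled out by their selection rule, and that it survives the restoration of all the modes (Theorem 1). The result holds for every wall mass, for all time, and for an open set of data that includes analytic metrics and potentials. Whether the untruncated billiard with a harmonically bound Cartesian wall also has positive entropy remains open.

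## Appendix I: Decay of the Scattering Matrix

Let $\kappa$ be real, smooth and compactly supported. For solutions of $i\dot c=(D+\kappa B)c$, let $S[\kappa]$ be the unitary map that takes the value of $e^{iD\tau}c$ before the support of $\kappa$ to its value afterward. Put
$$\hat\kappa(p)=\int\kappa e^{ip\tau}d\tau,\qquad p_{jl}=(l/j)^3\max(1,|j^2-l^2|)^{-m}.$$
The weights satisfy
$$\sum_{l\ne j}p_{jl}\,l^{-\sigma}\le Cj^{-\sigma-5/4},\qquad \sum_{l\ne j}p_{jl}^2\le Cj^{-5/4}. \tag{17}$$
To see this, split each sum into the ranges $l\le j/2$, $\ j/2<l<2j$ and $l\ge2j$. In these ranges, $p_{jl}$ is at most a constant times $l^3j^{-3-2m}$, $(j|j-l|)^{-m}$ and $l^{3-2m}j^{-3}$, respectively. The first range dominates the first sum, and $3+2m=\sigma+\frac54$.

**Lemma 3.** *There is $c_0>0$, independent of $\Omega\ge1$, such that $\|\kappa\|_{(\Omega)}\le c_0$ implies*
$$\big|(S[\kappa]^{\pm1})_{jl}-\delta_{jl}\pm iB_{jl}\hat\kappa(j^2-l^2)\big|\le C\Omega^m\|\kappa\|_{(\Omega)}^2\,p_{jl}.$$
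*For every $\kappa$, one has $|B_{jl}\hat\kappa(j^2-l^2)|\le C\Omega^m\|\kappa\|_{(\Omega)}\,p_{jl}$.*

*Proof.* Splitting into the same three ranges gives
$$\sum_lB_{jl}\,l^{-3}\le Cj^{-3}. \tag{18}$$
Since the entries of $B$ are positive, it follows that $(B^k)_{jl}\le C^k(l/j)^3$.

Let $B(\tau)=e^{iD\tau}Be^{-iD\tau}$. The Dyson series is $S[\kappa]=\sum_k(-i)^kI_k[\kappa]$, where
$$I_k[\kappa]=\int_{\tau_1>\dots>\tau_k}\kappa(\tau_1)\cdots\kappa(\tau_k)\,B(\tau_1)\cdots B(\tau_k)\,d\tau_1\cdots d\tau_k .$$
Translating all of the variables shows that
$$I_k[\kappa(\cdot-\vartheta)]_{jl}=e^{i(j^2-l^2)\vartheta}I_k[\kappa]_{jl}.$$
Differentiate $m$ times at $\vartheta=0$. On the left there are $k^m$ terms, each bounded by $\Omega^m\|\kappa\|_{(\Omega)}^k(B^k)_{jl}$. Combining this with the direct bound for $j=l$, we get
$$|I_k[\kappa]_{jl}|\le k^m\Omega^m\big(C\|\kappa\|_{(\Omega)}\big)^kp_{jl}.$$
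The case $k=1$ is the last assertion, and summation over $k\ge2$ gives the first. The inverse has the same series, with $i$ in place of $-i$ and the opposite time ordering. ∎

## Appendix II: Regularity of the Pressure

**Lemma 4.** *Let $c$ be a smooth $h^2$-valued solution of $i\dot c=(D+\kappa B)c$ on a compact interval of length at most $T$, where $T\ge1$. Put*
$$N(\tau)=\sum_{k=0}^m\Omega^{-k}\|c^{(k)}(\tau)\|_{h^1}.$$
*After decreasing $c_0$ if necessary, the condition $\|\kappa\|_{(\Omega)}\le c_0$ implies, for every $\tau_*$ in the interval,*
$$\sup N\le2N(\tau_*),\qquad \|F\|_{(\Omega)}\le CT\,N(\tau_*)^2 .$$

*Proof.* The function $w=c^{(k)}$ solves $i\dot w=Dw+B(\kappa c)^{(k)}$. By the Leibniz rule and the boundedness of $B$ on $h^1$,
$$\Omega^{-k}\int\|B(\kappa c)^{(k)}\|_{h^1}\,d\tau\le C\|\kappa\|_{(\Omega)}\sup N .$$
Duhamel's formula gives $\sup N\le N(\tau_*)+Cc_0\sup N$, which proves the first estimate.

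The functions $e^{-ij^2\tau}$ are orthogonal on every interval of length $2\pi$. Hence, for $z\in h^1$,
$$\Big\|\sum_j jz_je^{-ij^2\tau}\Big\|_{L^2}\le CT^{1/2}\|z\|_{h^1}$$
on our interval. Duhamel's formula and Minkowski's inequality now give
$$\Omega^{-k}\Big\|\sum_j jc_j^{(k)}\Big\|_{L^2}\le CT^{1/2}N(\tau_*)\qquad(k\le m).$$
The second estimate follows by applying the Leibniz rule and the Cauchy–Schwarz inequality to $F=|\sum_j jc_j|^2$. ∎
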